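\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\B}[1]{\mathrm{B}_{#1}}
\newcommand{\Ns}[1]{\mathrm{Ns}_{#1}}
\newcommand{\Spl}[1]{\mathrm{Sp}_{#1}}
\newcommand{\Ex}{\mathrm{Ex}_5}
\newcommand{\lab}[1]{\mathrm{#1}}
\newcommand{\Jexc}{J_{\mathrm{exc}}}

\newtheorem{ithm}{Theorem}
\newtheorem{iconj}[ithm]{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{iex}[ithm]{Example}
\newtheorem{remark}[theorem]{Remark}
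\numberwithin{equation}{section}

\title{Rational points on modular curves: self-normalizing groups and geometric explanations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derickx, Hashimoto, Najman and Shnidman proved, assuming a conjecture of Zywina, that every rational point on every modular curve is explained by geometry. We give a more elementary proof for all points outside $77$ listed $j$-invariants. Passing to normalizers reduces the problem to $41$ curves, which we find by hand from the published classification in prime-power level. For the remaining $77$ values we have no new argument, and we obtain the full theorem only by quoting the original finite verification.
\end{abstract}

\maketitle

\section{Introduction}

In 1974, Ogg studied the hyperelliptic involution of $X_0(37)$, which carries the cusps to non-cuspidal rational points \cite{Ogg}. Soon afterwards, Mazur's Program B \cite{Mazur} asked for the rational points on the modular curves $X_H$ attached to all open subgroups $H\le \GL_2(\Zhat)$. One may hope that each such point has a geometric origin, as in Ogg's example.

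Derickx, Hashimoto, Najman and Shnidman \cite{DHNS} made this hope precise. They call a point \emph{explained} if it is obtained from cusps and CM points by certain operations, recalled in Section \ref{sec:explained}. Their Theorem 4 says that all rational points on all modular curves are explained, provided the following conjecture holds. Here $\Jexc$ is the set of $77$ rational numbers in \cite[Table 1]{DHNS}.

\begin{iconj}[Zywina; {\cite[Conjecture 4.7]{DHNS}}]\label{conj}
If $H$ is agreeable and $X_H(\Q)$ is finite, then each rational point of $X_H$ is a cusp, is a CM point, or has $j$-invariant in $\Jexc$.
\end{iconj}

Their proof first sorts all adelic Galois images into $160$ twist families, using Zywina's enumeration of agreeable groups \cite{ZywinaOpen}. The goal of this paper is to remove that step.

\subsection{Parameterization}
If $H$ is not its own normalizer in $\GL_2(\Zhat)$, then $X_H$ is a cyclic cover of a modular curve of smaller index, and explanations lift along such covers. So only self-normalizing groups matter. These groups have no abelian entanglement, which makes them easy to list.

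\begin{ithm}\label{thm:class}
Let $H\le\GL_2(\Zhat)$ be open and self-normalizing, with $X_H(\Q)$ infinite. Then $H$ is conjugate to one of the following $41$ groups:
\begin{enumerate}
\item $\GL_2(\Zhat)$, or one of the $22$ groups of prime-power level in Table \ref{table};
\item one of the $13$ products in Lemma \ref{lem:pairs};
\item one of the five groups $W_6$, $W'$, $W''$, $W_{10}$, $W_6\times\Ex$ of Section \ref{sec:two}.
\end{enumerate}
\end{ithm}

\subsection{Geometric characterization}
Of these curves, $32$ have genus $0$, and each of those has a rational cusp or CM point. The other nine are elliptic curves whose Mordell--Weil groups are generated by such points. This gives our main result.

\begin{ithm}\label{thm:main}
Let $H\le\GL_2(\Zhat)$ be open and let $y\in X_H(\Q)$. Suppose that either
\begin{enumerate}
\item $X_H(\Q)$ is infinite, or
\item Conjecture \ref{conj} holds and $j(y)\notin\Jexc$.
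\end{enumerate}
Then $y$ is explained, using only collinearity in genus at most $1$ followed by abelian lifts.
\end{ithm}

\begin{iex}\label{ex}
The curve $X_{S_4}(5)$ has $j=s^3(s^2+5s+40)$, and $X_{\mathrm{ns}}^+(3)$ is obtained by taking a cube root of $j$. With $y=s+2$, their fiber product is $y^2+y=x^3-34$, and the cusp is the origin. The rational points are the multiples of $(6,13)$, a CM point with $j=66^3$. Chords and tangents therefore explain all of them.
\end{iex}

\subsection{Discussion}
The proof of Theorem \ref{thm:main} uses no result of \cite{DHNS} or \cite{ZywinaOpen}. It needs no twist families or stacks, and no new machine computation. It does use two published computer-generated sources: the Sutherland--Zywina tables in prime-power level, and Cremona's tables up to conductor $1296$.

This falls short of an independent proof of \cite[Theorem 4]{DHNS} by the $77$ values in $\Jexc$. For those we quote the computations of \cite{DHNS}; Section \ref{sec:exc} states exactly which. We do not reprove their list of $160$ families.

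\subsection{Relation to recent work}
The closest earlier argument is the proof of \cite[Theorem 8.1]{DHNS}, which examines $138$ curves. Our use of chords is taken from it, and it already treats some of its curves by passing to a further abelian quotient. Case (1) of Theorem \ref{thm:main} appears there conditionally, as Corollary 8.3.

Organizing modular curves by their abelian quotients is an idea of Zywina \cite{ZywinaOpen} and Rakvi \cite{Rakvi}; see also \cite{Karabiyik}. Fiber products as in Lemma \ref{lem:pairs} were studied by Daniels and Gonz\'alez-Jim\'enez \cite{DG}. The group $W_6$ is due to Brau and Jones \cite{BJ}. Jones and McMurdy \cite{JM} classified the maximal non-abelian entanglements of genus $0$ by computer, and found $W_{10}$ and $W''$. Several of our genus $1$ curves are familiar from the class number one problem \cite{SerreMW,Baran}.

\subsection{Outline}
Section \ref{sec:def} fixes notation and states the results we import. Section \ref{sec:sn} collects the tools for Theorem \ref{thm:class}, which is proved in Section \ref{sec:class}. Section \ref{sec:explained} recalls explained points, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

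\section{Definitions, conventions and notation}\label{sec:def}

Write $G=\GL_2(\Zhat)=\prod_pG_p$, where $G_p=\GL_2(\Z_p)$. Groups defining modular curves are assumed to be open, to contain $-I$ and to have surjective determinant. This loses no rational points. We identify an open subgroup of a partial product of the $G_p$ with its preimage in $G$.

A point is \emph{special} if it is a cusp or a CM point. A group $H$ is \emph{agreeable} if it contains the scalars and every prime factor of its level divides the level of $[H,H]$ in $\SL_2(\Zhat)$. We call $H$ \emph{abundant} if $X_H(\Q)$ is infinite. Overgroups of abundant groups are abundant, and abundant groups have genus at most $1$ by Faltings' theorem.

The \emph{signature} $(d,e_2,e_3,c)$ of $H$ records its index, the numbers of elliptic points of orders $2$ and $3$, and the number of cusps. The genus satisfies
\begin{equation}\label{eq:genus}
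12(g-1)=d-3e_2-4e_3-6c.
\end{equation}
If $A$ and $A'$ have coprime levels, the signature of $A\times A'$ is the coordinatewise product of their signatures.

Let $\B n$ be the Borel group of level $n$. Let $\Spl n$ and $\Ns n$ be the normalizers of the split and non-split Cartan groups. Let $\Ex$ be the group of level $5$ with projective image $\Sym_4$. Labels such as $\lab{9A}$ abbreviate the labels $\lab{9A}^0$-$\lab{9a}$ of \cite{SZ}. The following is read from the tables of that paper.

\begin{theorem}[Sutherland--Zywina {\cite[Theorem 1.1, Tables 1--4]{SZ}}]\label{thm:SZ}
Let $A\neq G$ be abundant of $p$-power level. Up to conjugacy:
\begin{itemize}
\item[(a)] $A$ lies in one of the $13$ maximal groups of Table \ref{table}. If $A$ is self-normalizing, it appears in Table \ref{table}.
\item[(b)] If $p=3$ and $d\le18$, then $A$ appears in Table \ref{table} or is one of $\Spl3$, $\lab{3D}$, $\lab{9D}$, of signatures $(6,2,0,2)$, $(12,0,0,4)$, $(18,6,0,2)$.
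\item[(c)] If $p\ge5$, then $A$ lies in $\B p$ or $\Spl5$, or is one of $\Ex,\Ns5,\Ns7,\Spl7,\Ns{11}$.
\end{itemize}
\end{theorem}

For the second assertion of (a), each group of \cite{SZ} omitted from Table \ref{table} is either a proper subgroup of the pro-$2$ group $\B2\le G_2$, or normal of index $2$ or $3$ in another group of their list.

We also need some ranks. If $X_H$ has genus $1$ and level $N$, the conductor of its Jacobian divides $N^2$ \cite[Appendix A]{RSZB}. It is not divisible by $p^2$ if $H=\B p\times A$ with $A$ of level prime to $p$ \cite{DR}.

\begin{fact}[\cite{Cremona}]\label{fact}
Elliptic curves over $\Q$ of conductor dividing $14$, $21$, $75$, $80$, $100$ or $144$ have rank $0$. The only isogeny classes of positive rank and conductor dividing $324$ are $162a$ and $324c$. Neither has CM, and both have $9$ points over $\F_5$.
\end{fact}

\section{Self-normalizing groups, products and entanglement}\label{sec:sn}

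Let $H_p$ be the projection of $H$ to $G_p$, and put
\[K_p=H\cap G_p,\qquad Q_p=H_p/K_p.\]
By Goursat's lemma, the finite group $Q_p$ is also a quotient of the projection of $H$ away from $p$. It is trivial exactly when $H_p$ splits off as a direct factor of $H$.

\begin{lemma}\label{lem:sn}
Let $H$ be self-normalizing.
\begin{enumerate}
\item $H$ is agreeable, and its level divides the least common multiple of its cusp widths.
\item If $H\le P$ and both have genus $1$, the level of $H$ divides the least common multiple of the cusp widths of $P$.
\item Each $Q_p$ has trivial center.
\end{enumerate}
\end{lemma}

\begin{proof}
The scalars normalize $H$, so lie in $H$. Suppose all cusp widths divide $n$. By Wohlfahrt's theorem \cite{Wohlfahrt}, $H$ contains the kernel of reduction modulo $n$ on $\SL_2(\Zhat)$. If $g\in G$ and $g\equiv I\pmod n$, then $[g,H]$ lies in this kernel, so $g$ normalizes $H$ and $g\in H$. This applies in particular when $n$ is the level of $[H,H]$, and (1) follows. Part (2) holds because $X_H\to X_P$ is unramified. Finally, if $z\in H_p$ is central modulo $K_p$, then $[z,H]\le K_p$. So $z$ normalizes $H$, and $z\in K_p$.
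\end{proof}

\subsection{Products}

\begin{lemma}\label{lem:pairs}
An abundant product of two or more groups of Table \ref{table}, at distinct primes, is one of the following.
\begin{itemize}
\item Genus $0$: $\B2\times\B3$, $\B2\times\B9$, $\B2\times\B5$, $\B2\times\Ns3$, $\Ns4\times\Ns3$, $\Ns3\times\B5$.
\item Genus $1$: $\Ns3\times\Ex$, $\Ns3\times\Spl5$, $\Ns3\times\Ns5$, $\Ns3\times\Ns7$, $\Ns8\times\Ns3$, $\Ns4\times\Ex$, $\Ns4\times\lab{9A}$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiply signatures and apply \eqref{eq:genus}, beginning with the maximal groups. The only other pairs of genus at most $1$ are the following eleven, all of genus $1$.
\begin{center}
\begin{tabular}{lc}
\toprule
Groups & Conductor divides\\
\midrule
$\B2\times\B7$, \ $\B3\times\B7$ & $14$, \ $21$ respectively\\
$\B3\times\B5$, \ $\B3\times\Ex$ & $75$\\
$\Ns4\times\B5$ & $80$\\
$\B2\times\Ex$, \ $\B2\times\Spl5$, \ $\B2\times\Ns5$ & $100$\\
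$\Ns4\times\B3$ & $144$\\
$\B2\times\lab{9A}$, \ $\B2\times\lab{9E}$ & $324$\\
\bottomrule
\end{tabular}
\end{center}
Fact \ref{fact} excludes all but the last row, where we count points over $\F_5$. On $X_{\Ns3}$ write $j=\gamma^3$. The covers $\B2\times\Ns3$, $\lab{9A}$ and $\lab{9E}$ are given \cite{SZ}, after a change of parameter, by
\[\gamma=u^2+16/u,\qquad \gamma=s^3+9s-6,\qquad \gamma=t-6-27/t\ \text{ with }\ t=s^3-9s+9.\]
For $s\in\F_5$, the last two functions take values in $\{0,3,4\}$. The cubic $u^3-\gamma u+16$ has one simple root in $\F_5$ for $\gamma=0$, and none for $\gamma=3,4$. The cusp $s=\infty$ has two preimages. Each curve thus has at most $7$ points over $\F_5$, so has rank $0$.

In a longer product, every pair of factors must be on the list. The only such triples are $\B2\times\Ns3\times\B5$ and $\Ns4\times\Ns3\times\Ex$, of genera $2$ and $4$.
\end{proof}

\subsection{Covers with monodromy in \texorpdfstring{$\Sym_3$}{S3}}\label{sec:ram}
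Let $P\le\prod_{p>2}G_p$ have genus $0$, and let $\varphi\colon P\to\Sym_3$ be surjective. The geometric monodromy group contains $\varphi([P,P])=\Alt_3$, and the local monodromy at a cusp has odd order. Let $a$, $b$, $f$ be the numbers of cusps, of elliptic points of order $2$, and of elliptic points of order $3$ at which the local monodromy is non-trivial. The preimage under $\varphi$ of a subgroup of order $2$ defines a geometrically connected triple cover of $X_P$, with total ramification $2a+b+2f$. By Riemann--Hurwitz,
\begin{equation}\label{eq:cubic}
2a+b+2f\ge4\qquad\text{and}\qquad b\text{ is even}.
\end{equation}

Next let $P$ and $P'$ involve disjoint sets of primes, with surjections $\alpha$ and $\beta$ onto $\Sym_3$. Put
\[D=\{(g,g')\in P\times P':\alpha(g)=\beta(g')\}.\]
The cover $X_D\to X_{P\times P'}$ has degree $6$, and a local monodromy $(\sigma,\tau)$ acts on the fiber $\Sym_3$ by $x\mapsto\sigma x\tau^{-1}$. It contributes as follows to the total ramification $R$:
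\begin{equation}\label{eq:sextic}
\begin{array}{c|ccccc}
\text{orders of }\sigma,\tau\text{ (unordered)}&1,2&1,3&2,2&2,3&3,3\\ \hline
\text{contribution}&3&4&2&5&2
\end{array}
\end{equation}
If $D$ is abundant and $R>0$, then the base has genus $0$ and $R=10+2g(X_D)\le12$.

Finally, each of $G_3$ and $\Ex$ has a unique quotient $\Sym_3$, coming from its projective image $\Sym_4$. (For $G_3$, the congruence kernel modulo scalars has irreducible Frattini quotient $\mathfrak{sl}_2(\F_3)$, so cannot map onto $\Alt_3$.) Each also has a unique quadratic character trivial on scalars, the Legendre symbol of the determinant. These two characters cannot agree on a subgroup of $G_3\times\Ex$ with surjective determinant.

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Let $H$ be abundant and self-normalizing. If all $Q_p$ are trivial, then $H=\prod H_p$ with each factor self-normalizing, and Theorem \ref{thm:SZ}(a) and Lemma \ref{lem:pairs} apply. So assume that some $Q_p$ is non-trivial.

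\subsection{Primes greater than \texorpdfstring{$3$}{3}}\label{sec:large}
By Theorem \ref{thm:SZ}(a), each $H_q$ is prosolvable or equal to $G_q$. Suppose $p\ge5$ and $H_p=G_p$. A non-abelian finite quotient of $G_p$ has $\PSL_2(\F_p)$ as a composition factor, by \cite[IV.3.4, Lemma 3]{SerreAb}. No other $H_q$ has this factor. Hence $Q_p$ is abelian, and so trivial by Lemma \ref{lem:sn}(3).

By Lemma \ref{lem:pairs}, there is at most one prime $\ell\ge5$ with $H_\ell\ne G_\ell$. If it exists, $Q_\ell$ is a quotient of a subgroup of $G_2\times G_3$, so has order prime to $\ell$. Having trivial center, it is then a quotient of $H_\ell$ modulo the scalars and the largest normal pro-$\ell$ subgroup. By Theorem \ref{thm:SZ}(c), that group is cyclic, a $2$-group, dihedral of order $12$ or $24$, or $\Sym_4$. Therefore
\begin{equation}\label{eq:ell}
Q_\ell\ne1\quad\Longrightarrow\quad Q_\ell\twoheadrightarrow\Sym_3\ \text{ and }\ H_\ell\in\{\Ex,\Ns5,\Spl7,\Ns{11}\}.
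\end{equation}

\subsection{Entanglement away from \texorpdfstring{$2$}{2}}
We show that $Q_2\neq 1$. Otherwise $\ell$ exists and $Q_3\simeq Q_\ell\ne1$.

If $H_3\ne G_3$, then Lemma \ref{lem:pairs} and \eqref{eq:ell} place $H$ inside $\Ns3\times\Ex$ or $\Ns3\times\Ns5$. These have genus $1$, so the level of $H$ divides $15$ by Lemma \ref{lem:sn}(2). Since $\Ns3$ has order $16$ modulo $3$, the group $Q_3$ is a $2$-group. This contradicts Lemma \ref{lem:sn}(3).

If $H_3=G_3$, then $H$ lies in a group $D\le G_3\times H_\ell$ as in Section \ref{sec:ram}. Comparing sign characters excludes $H_\ell=\Ex$. In the other cases, $\alpha$ and $\beta$ have local monodromy of orders $3$ and $1$ at each cusp, which contributes $4$ to $R$. So $R>12$ for $\Spl7$ and $\Ns{11}$. For $\Ns5$, applying \eqref{eq:cubic} to $\beta$ gives $b=2$. At these two points $\alpha$ is unramified, since $\alpha(\SL_2(\Z_3))=\Alt_3$. Thus $R\ge2\cdot4+2\cdot3>12$, again a contradiction.

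\subsection{Entanglement at \texorpdfstring{$2$}{2}}\label{sec:two}
Let $H'$ be the projection of $H$ to the odd primes. Let $U$ be the kernel of $G_2\to\GL_2(\F_2)=\Sym_3$, a pro-$2$ group. Since $Q_2$ is not a $2$-group, the image of $H_2$ in $\Sym_3$ has order divisible by $3$, while that of its normal subgroup $K_2$ does not. So $K_2\le U$, and reduction modulo $2$ on $H$ factors through a homomorphism $\varphi\colon H'\to\Sym_3$.

We claim that $\varphi$ is surjective. Otherwise $Q_2$ has a normal Sylow $2$-subgroup of index $3$. As $Q_2$ has trivial center, the center of this subgroup contains a minimal normal subgroup $\F_2^2$ on which $Q_2$ acts through $\Alt_3$. This must occur as a chief factor of $H_3$ or $H_\ell$. Such groups have a chief factor of order $4$ only if their image in $\PGL_2(\F_p)$ is $\Sym_4$ or $\Alt_4$. In the first case the action is through all of $\Sym_3$, and in the second the determinant is not surjective. This proves the claim.

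Thus $H$ lies in the abundant group
\[D=UH=\{(g,g')\in G_2\times H':g\bmod2=\varphi(g')\}.\]
Let $(d,e_2,e_3,c)$ be the signature of $H'$. The mod $2$ monodromy on $X_{H'}$ has order $2$ at each cusp, as the widths are odd. It has order $k$ at each elliptic point of order $k$. Hence $H'$ has genus $0$, and \eqref{eq:sextic} gives
\begin{equation}\label{eq:R}
R=3c+3e_2+4e_3+2a-b-2f\le12.
\end{equation}
In particular $3c+2e_2+2e_3\le12$, and so $d=6c+3e_2+4e_3-12\le12$.

\subsubsection*{Case 1: there is no prime $\ell$}
Then $H'=H_3$, which is $G_3$ or is listed in Theorem \ref{thm:SZ}(b). Conditions \eqref{eq:cubic} and \eqref{eq:R} exclude $\lab{9A}$, $\B9$ and $\lab{3D}$, and leave these possibilities:
\[
\begin{array}{c|cc|cccc}
H'&G_3&\B3&\B3&\lab{9C}&\Ns3&\Spl3\\ \hline
(a,b,f)&(1,0,1)&(1,0,1)&(2,0,1)&(0,0,3)&(1,2,0)&(1,2,0)\\
R&10&10&12&12&12&12
\end{array}
\]
Let $A\le H'$ be the group of the triple cover in Section \ref{sec:ram}. When $a=1$, the curve $X_A$ has genus $0$, and its unique totally ramified cusp is rational. So Theorem \ref{thm:SZ}(b) identifies $A$ from its signature.

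In the first column we write $D=W_6$; its signature is $(6,0,3,1)$. In the second, $A$ is $\lab{3D}$ or $\B9$, and we write $D=W'$ or $W''$ accordingly.

In the last four columns $X_D$ has genus $1$ and cusp widths dividing $18$. By Lemma \ref{lem:sn}(2), the isogenous curve $X_H$ has conductor dividing $324$. We show that its rank is $0$, which excludes these columns.

Suppose $b=0$. The geometric monodromy group of $\varphi$ is then $\Alt_3$. So $X_D$ is geometrically a cyclic triple cover of the double cover of $X_{H'}$ branched at its two cusps. The latter has genus $0$, so the elliptic curve $X_D$ has CM by $\Z[\zeta_3]$, and Fact \ref{fact} applies.

Suppose $b=2$, so that $A$ is $\lab{9A}$ or $\lab{9E}$. Let $\rho$ be the two-dimensional irreducible representation of $\Sym_3$. The cover $X_{\B2\times A}\to X_{H'}$ has permutation representation $(1+\rho)\boxtimes(1+\rho)$. Both $A$ and $\B2\times H'$ have genus $0$, so the Jacobian of $X_{\B2\times A}$ comes entirely from $\rho\boxtimes\rho$. This representation also occurs in the permutation representation of $X_D\to X_{H'}$. Hence $X_D$ is isogenous to $X_{\B2\times A}$, which has rank $0$ by the proof of Lemma \ref{lem:pairs}.

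\subsubsection*{Case 2: the prime $\ell$ exists}
The index of $H_\ell$ is at least $5$, and that of $H_3$ is $1$ or at least $3$. Since $d\le12$, we have $H_3=G_3$ and $[G_3\times H_\ell:H']\le2$. If this index is $2$, then $H_\ell=\Ex$ by \eqref{eq:ell}, and the two quadratic characters of Section \ref{sec:ram} agree on $H'$. This is impossible, so $H'=G_3\times H_\ell$. The images under $\varphi$ of the two factors commute and generate $\Sym_3$, so one of them is trivial.

If $\varphi$ factors through $G_3$, then $D=W_6\times H_\ell$. By \eqref{eq:genus}, the signature of a maximal group containing $H_\ell$ satisfies $d\le2e_3+c$. Only $\Ex$ does so, and it has no abundant subgroup of index $2$. Thus $D=W_6\times\Ex$.

If $\varphi$ factors through $H_\ell$, then $H_\ell$ is $\Ex$ or $\Ns5$, we have $a=0$, and $D$ has level $10$. For $\Ns5$, condition \eqref{eq:cubic} gives $(b,f)=(2,1)$, so $X_D$ has genus $1$; Fact \ref{fact} excludes this. For $\Ex$ we get $(b,f)=(0,2)$ and a group $D=W_{10}$ of signature $(30,0,6,3)$.

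\subsection{The equality \texorpdfstring{$H=D$}{H=D}}
We have found five groups $D$. The number of elliptic points of order $3$ is three for $W_6,W',W''$, and six for the other two. Suppose $H\neq D$, and choose a maximal chain $D=L_0>L_1>\dots>L_n=H$.

Since $L_i=(U\cap L_i)H$, the group $U\cap L_i$ acts transitively on the primitive $L_i$-set $L_i/L_{i+1}$. Its image $V$ is therefore a regular normal subgroup and an irreducible $\F_2[L_i]$-module. Conjugation on $V$ depends only on the $2$-adic component, and normal pro-$2$ subgroups act trivially on $V$. So the action factors through reduction modulo $2$, and each step has index $2$ or $4$. The last step has index $4$, because $H$ is self-normalizing.

Consider the first step $L_i>L_{i+1}$ of index $4$. Its total ramification is at most $8$, and each elliptic point of order $3$ on $X_{L_i}$ contributes $2$. Each earlier step doubles the number of these points. Hence $i=0$ and $D\in\{W_6,W',W''\}$.

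Now $U\cap\SL_2(\Z_2)$ maps onto $V=[D,V]$. It is topologically generated by $-I$, which maps to $0$, and by the conjugates of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. Since $D$ projects onto $G_2$, all these conjugates have non-zero image. The cusp widths of $D$ are twice odd numbers, so every cusp contributes at least $2$ to the ramification. Thus $X_D$ has one cusp, $D=W_6$, and $X_{L_1}$ has genus $1$ with two cusps of width $12$. By Lemma \ref{lem:sn}(2), the conductor of $X_H$ divides $144$. This contradicts Fact \ref{fact}. \qed

\section{Points explained by geometry}\label{sec:explained}

In \cite[Definition 7.1]{DHNS}, the explained points are generated by five rules. Theorem \ref{thm:main} uses only the following instances of three of them.
\begin{itemize}
\item (Special) Special points are explained.
\item (Abelian lift) Let $H\trianglelefteq P$ with $P/H$ abelian. A rational point of $X_H$ is explained if its image in $X_P$ is.
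\item (Collinearity) Let $y\in X_H(\Q)$ and let $x,x_1,x_2\in X_H(\Q)$ be explained. Then $y$ is explained if $X_H$ has genus $0$ and $y+x$ is anticanonical, or if $X_H$ has genus $1$ and $y+x_1+x_2\sim3x$.
\end{itemize}
The other two rules are push-forward, which in particular explains the image of an explained rational point under a modular map, and fiber splicing. They enter only in Section \ref{sec:exc}.

In genus $0$ every divisor of degree $2$ is anticanonical, so one rational special point explains all rational points. In genus $1$, take a rational special point $x$ as origin. Collinearity says that the explained rational points are closed under $(x_1,x_2)\mapsto-x_1-x_2$, so they form a subgroup. These observations are \cite[Lemmas 7.2 and 7.3]{DHNS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Reduction to self-normalizing groups}
We may assume that $y$ is not special. If $N_G(H)\neq H$, choose $P\le N_G(H)$ containing $H$ with $P/H$ of prime order. By abelian lift it is enough to explain the image of $y$ in $X_P$, and either hypothesis of the theorem passes to this image. By induction on the index, we may assume that $H$ is self-normalizing.

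Then $H$ is agreeable by Lemma \ref{lem:sn}(1), so hypothesis (2) implies hypothesis (1). It remains to treat the groups of Theorem \ref{thm:class}.

\subsection{Genus 0}
We give a rational special point on each curve.
\begin{itemize}
\item The groups $\B n$, $\Spl5$ and $\Spl7$ have the usual rational cusp at infinity.
\item For $G$, $\Ns3$, $\Ns4$, $\Ex$, $\lab{9A}$, $\lab{9C}$, $\lab{9E}$, $\lab{27A}$ and $W_6$, there is a unique cusp of largest width. It is rational.
\item In the six products of genus $0$, both factors have a rational cusp. The widths are coprime, so a single cusp lies over this pair.
\item For $W'$ and $W''$, exactly one cusp is totally ramified over $X_0(3)$.
\item The three cusps of $W_{10}$ are defined over $\Q(\zeta_5)$. Its Galois group is a $2$-group, so fixes one of them.
\item The groups $\Ns5$, $\Ns7$, $\Ns8$, $\Ns9$ have a rational CM point of discriminant $-163$, because $2,3,5,7$ are inert in $\Q(\sqrt{-163})$ \cite[Appendix]{SerreMW}.
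\item For $\lab{9F}$, the $j$-map of \cite{Elkies,SZ} vanishes at $t=\pm1$.
\end{itemize}

\subsection{Genus 1}
For $\Ns{11}$, the origin and a generator of the infinite cyclic Mordell--Weil group are CM points \cite[Sections 1 and 4]{ST}. For the other eight curves we use the following $j$-maps, taken from \cite{SZ,ZywinaMod,Baran,BJ} up to a change of parameter.
\begin{align*}
\Ns4&:\ j=4t^3(8-t), & \Ns8\to\Ns4&:\ t=8+\frac{64(v+1)^3}{(v^2-2)^2},\\
\Ex&:\ j=s^3(s^2+5s+40), & \Spl5&:\ j=\frac{(s+5)^3(s^2-5)^3(s^2+5s+10)^3}{(s^2+5s+5)^5},\\
W_6&:\ j=1728r^3(2-r^3), & \Ns5&:\ j=\frac{5^3(s+1)(2s+1)^3(2s^2-3s+3)^3}{(s^2+s-1)^5},
\end{align*}
\[\Ns7:\ j=\frac{\bigl(4s(s^2+7)(s^2-7s+14)(5s^2-14s-7)\bigr)^3}{(s^3-7s^2+7s+7)^7}.\]
Taking the product with $\Ns3$ adjoins a cube root of $j$. The elliptic curves that arise, with generators of their full Mordell--Weil groups \cite{Cremona}, are:
\begin{center}
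\begin{tabular}{ll@{\qquad}ll}
\toprule
$E_1\colon y^2+y=x^3-34$ & $(6,13)$ & $E_4\colon y^2=x^3+8$ & $(-2,0),\ (1,3)$\\
$E_2\colon y^2+y=x^3+1$ & $(1,1)$ & $E_5\colon y^2=x^3+5x+10$ & $(1,4)$\\
$E_3\colon y^2+y=x^3+12$ & $(0,3),\ (2,4)$ & $E_6\colon y^2=x^3-3x-14$ & $(3,2)$\\
\bottomrule
\end{tabular}
\end{center}
In each case we check that the origin, and each generator up to sign, is special.
\begin{itemize}
\item $\Ns3\times\Ex$ is $E_1$, and was treated in Example \ref{ex}.

\item $\Ns3\times\Spl5$ is $x^3=s^2+5s+5$, which is $E_2$ with $y=s+2$. The origin is a cusp. The generator has $s=-1$ and $j=-96^3$.

\item $\Ns3\times\Ns5$ is $z^3=(s+1)(s^2+s-1)$, which is $E_2$ with $y=1/(s+1)$ and $x=-zy$. The origin has $j=0$. The generator has $s=0$ and $j=-15^3$.

\item $\Ns3\times\Ns7$ is $z^3=s^3-7s^2+7s+7$. With $k=z-s$ this reads
\[(3k+7)s^2+(3k^2-7)s+k^3-7=0.\]
For $x=42/(k+7)-7$, the discriminant is $(4x^3+49)(k+7)^4/21^2$, so the curve is $E_3$. The rational points with $s=5,-1,\infty$ have $x=\infty,0,2$ and $j=-960^3,66^3,20^3$.

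\item $\Ns8\times\Ns3$ is $x^3=4(v^2-2)$, which is $E_4$ with $y=2v$. The rational points with $v=\infty,0,-3/2$ have $x=\infty,-2,1$ and $j=0,-96^3,-960^3$.

\item For $\Ns4\times\Ex$, put $t=sv$ to get $s^2+(4v^4+5)s+40-32v^3=0$. The discriminant is $(2v^2+2v+3)^2w^2$, where $w^2=4v^4-8v^3+20v-15$. With $x=2v^2-2v-w$ we obtain
\[4(1-x)v^2+4(x-5)v+x^2+15=0,\]
of discriminant $16(x^3+5x+10)$. So the curve is $E_5$, and the two points with $v=\infty$ have $x=\infty$ and $x=1$. One is the cusp and the other has $j=0$.

\item For $\Ns4\times\lab{9A}$, put $t=8-2u^3$ to get $\gamma=16u-4u^4=s^3+9s-6$. The functions
\[x=\frac{4(u^2+u+1)}{2u+1-s}-1,\qquad y=4u-3x-1\]
identify this curve with $E_6$, the cusp being the origin. The point $(u,s)=(2,-2)$ has $x=3$ and $j=-32^3$.

\item For $W_6\times\Ex$, we have $j-1728=-1728(r^3-1)^2=(s-3)(s^2+4s+24)^2$. Put $z=24(r^3-1)/(s^2+4s+24)$. Then
\[s=3-3z^2,\qquad 8r^3=(z+1)^3(3z^2-9z+8).\]
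This is $E_1$ with $x=6r/(z+1)$ and $y=9z-14$. The origin is the cusp, and the rational point with $z=0$ has $x=6$ and $j=1728$.
\end{itemize}
All the finite $j$-values listed are CM values. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
The proof of \cite[Theorem 8.1]{DHNS} checks eight of these nine curves and counts $\Ns3\times\Spl5$, labeled 15.45.1.a.1, among double covers of genus $0$ modular curves. Its index is odd, so it needs a separate argument such as the one above.
\end{remark}

\subsection{The exceptional \texorpdfstring{$j$}{j}-invariants}\label{sec:exc}
To pass from Theorem \ref{thm:main} to the full statement of \cite[Theorem 4]{DHNS}, we quote two finite verifications from that paper. We have not simplified or repeated them. For $j\in\Jexc$, let $M_j$ be the agreeable closure of the adelic Galois image of an elliptic curve with invariant $j$. The image is normal in $M_j$ with abelian quotient \cite{ZywinaOpen}.
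\begin{enumerate}
\item For $36$ values $j\in\Jexc$, every modular curve with a rational point above $j$ is an abelian cover of one with infinitely many rational points \cite[Section 5.1]{DHNS}.
\item For the other values, the rational points above $j$ on $X_{M_j}$ are explained \cite[Sections 8.2--8.7]{DHNS}.
\end{enumerate}
The arguments for (2) invoke their Corollary 8.3, which Theorem \ref{thm:main}(1) replaces.

Let $y\in X_H(\Q)$ have $j(y)=j\in\Jexc$. In case (1), Theorem \ref{thm:main}(1) and an abelian lift explain $y$. In case (2), $y$ is the image of a rational point on the modular curve of the Galois image. That point is explained by abelian lift from $X_{M_j}$, and then $y$ is explained by push-forward. Granting (1) and (2), Conjecture \ref{conj} therefore implies that every rational point on every modular curve is explained.

\section{Table of groups}

Each group is followed by its signature $(d,e_2,e_3,c)$. All have genus $0$ except $\Ns{11}$.

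\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
$p$ & Maximal group & Subgroups\\
\midrule
$2$ & $\B2\ (3,1,0,2)$ & \\
    & $\Ns4\ (4,2,1,1)$ & $\Ns8\ (16,4,1,2)$\\
\midrule
$3$ & $\B3\ (4,0,1,2)$ & $\B9\ (12,0,0,4)$, \ $\lab{9C}\ (12,0,3,2)$, \ $\lab{27A}\ (36,0,0,8)$\\
    & $\Ns3\ (3,3,0,1)$ & $\lab{9A}\ (9,5,0,1)$, \ $\lab{9E}\ (18,2,0,4)$, \ $\Ns9\ (27,7,0,3)$\\
    & $\lab{9F}\ (27,3,3,3)$ & \\
\midrule
$5$ & $\B5\ (6,2,0,2)$ & $\B{25}\ (30,2,0,6)$\\
    & $\Ex\ (5,1,2,1)$ & $\Spl5\ (15,3,0,3)$\\
    & $\Ns5\ (10,2,1,2)$ & \\
\midrule
$7$ & $\B7\ (8,0,2,2)$ & \\
    & $\Ns7\ (21,5,0,3)$ & \\
    & $\Spl7\ (28,4,1,4)$ & \\
\midrule
$11$ & $\Ns{11}\ (55,7,1,5)$ & \\
$13$ & $\B{13}\ (14,2,2,2)$ & \\
\bottomrule
\end{tabular}
\medskip
\caption{The groups of Theorem \ref{thm:SZ}(a)}
\label{table}
\end{table}

\end{document}
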